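\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\tilde{M}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The optimal error term for logarithmic means]{The optimal error term in the Hal\'asz-type formula for logarithmic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $1$-bounded multiplicative function. Klurman and Mangerel approximated $\sum_{n\le x}f(n)/n$ by the mean value of $1\ast f$ up to $e^{1-\gamma}x$, with an error that may exceed this main term. We prove a relative form of their theorem, in which the only Euler products that occur run over the primes up to a freely chosen $z\le x$.

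We deduce that if $f$ is real and completely multiplicative, and the main term equals $(\log x)^{\alpha}$ with $\alpha\ge -1+C_0(\log\log x)^{-1/3}$, then the error is
$$O\Big((\log x)^{-1+\frac2\pi\cos\frac{\pi\alpha}{2}}\Big).$$
This is best possible, up to an absolute constant, for every $\alpha$. It determines the exact range in which the formula is an asymptotic one. We also obtain a sharp converse theorem, and a two-term formula valid for all complex-valued $f$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\mb U$ be the closed unit disc. For an arithmetic function $h$, put
$$L_h(x):=\sum_{n\le x}\frac{h(n)}n,\qquad \M_h(x):=\frac1x\sum_{n\le x}h(n).$$
Throughout, $f:\mb N\to\mb U$ is multiplicative, $g:=1\ast f$ and $w_0:=e^{1-\gamma}$. Writing $\sum_{n\le x}g(n)=\sum_{n\le x}f(n)\lfloor x/n\rfloor$ gives
\begin{equation}\label{eq:trivial}
L_f(x)=\M_g(x)+O(1).
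\end{equation}
This is most useful on the class $\mc F$ of completely multiplicative $f:\mb N\to[-1,1]$, where $g\ge0$. For such $f$, Granville and Soundararajan \cite[Prop.~3.1]{GSNeg} replaced $O(1)$ by $(1-\gamma)\M_f(x)+O((\log x)^{-1/5})$. Klurman and Mangerel \cite[Thm.~1.1]{KM} recently found that the secondary term disappears if $\M_g$ is evaluated at $w_0x$, and they bounded the remainder in the manner of Hal\'asz \cite{Hal68}. For real-valued $f$ their theorem implies \cite[Cor.~1.3]{KM} that
\begin{equation}\label{eq:KM}
L_f(x)=\Big(1+O\Big(\frac1{\log x}\Big)\Big)\M_g(w_0x)+O\big((\log x)^{-1+2/\pi}\big),
\end{equation}
and they showed that the exponent cannot be lowered.

As they point out, the error may swamp the main term. One would like to know how large the error can be when the size of the main term is given, and hence when $L_f(x)\sim\M_g(w_0x)$. The obstacle is that Hal\'asz-type bounds are expressed through Euler products up to $x$, whereas $\M_g$ can be far smaller than its Euler product predicts. For this reason, the results of \cite[Sec.~8]{KM} assume that $g$ is not small on too many large primes. Hypotheses of the same kind appear in the comparison and Lipschitz theorems of Tenenbaum \cite{TenMV} and of Matom\"aki and Radziwi\l\l{} \cite{MR}. We answer the question without any such hypothesis.

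\subsection{Main results}
For $z\ge2$ and $t\in\mb R$, define
$$F_z(t):=\exp\Big(\sum_{p\le z}\frac{\Re (f(p)p^{-it})}{p}\Big),\qquad G(z):=\exp\Big(\sum_{p\le z}\frac{|g(p)|}{p}\Big),$$
$$H(z):=1+\max_{t\in\mb R}\frac{(|t|+1/\log z)\log(2+|t|)}{1+t^2}F_z(t),\qquad J(z):=\int_2^zH(v)\frac{dv}{v\log v}.$$

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every multiplicative $f:\mb N\to\mb U$ and all $3\le z\le x$,
$$L_f(x)=\M_g(w_0x)+O\bigg(\frac{H(z)}{G(z)}\M_{|g|}(w_0x)+\frac{J(z)}{\log x}\exp\Big(C\Big(\log\frac{\log x}{\log z}\Big)^{2/3}\Big)\bigg).$$
\end{thm}

When $z=x$ the error is $O(J(x)/\log x)$. In the notation of \cite{KM} we have
$$H(v)\ll H_1(v)+H_2(v;T)+T^{-1}\log(2T)\log v.$$
So this case gives the formulae of \cite[Thms.~1.1 and~1.5]{KM}, without their relative errors and without the term $(\log\log x)^4/\log x$ in the latter.\footnote{We read the integrals there as starting at $2$ and, for complex $f$, the index in $H_2$ as taking both signs. We do not consider the supplement to \cite[Thm.~1.1]{KM} on functions vanishing at all large primes.} The main point, however, is that $z$ may be much smaller than $x$. Optimising in $z$ leads to the following law.

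\begin{thm}\label{thm:cos}
There is an absolute constant $C_0$ such that for all large $x$ and every multiplicative $f:\mb N\to[-1,1]$,
\begin{equation}\label{eq:cos}
L_f(x)=\M_g(w_0x)+O\Big((\log x)^{-1+\frac2\pi\cos\frac{\pi\alpha}2}\Big),
\end{equation}
with an absolute implied constant, where $\alpha$ is defined by either of
\begin{align*}
\text{\rm(a)}\quad(\log x)^\alpha&=\max\Big\{\M_{|g|}(w_0x),\ \frac{\exp(C_0(\log\log x)^{2/3})}{\log x}\Big\},\\
\text{\rm(b)}\quad(\log x)^\alpha&=\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).
\end{align*}
\end{thm}

This saves a power of $\log x$ over \eqref{eq:KM} for every fixed $\alpha\ne0$. For $f\in\mc F$ we have $|g|=g$, so (a) bounds the error by a function of the main term alone.

\begin{cor}\label{cor:asymp}
Let $x$ be large and $f\in\mc F$. If $\M_g(w_0x)=e^A/\log x$ with $A\ge C_0(\log\log x)^{2/3}$, then
$$L_f(x)=\Big(1+O\Big(\exp\Big(-\frac{A^3}{4(\log\log x)^2}\Big)\Big)\Big)\M_g(w_0x).$$
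\end{cor}

Both the error term and the range in Theorem \ref{thm:cos} are optimal.

\begin{thm}\label{thm:opt}
{\rm(a)} For all large $x$ and every $\alpha\in[-1,1]$ there is a completely multiplicative $f:\mb N\to\{-1,1\}$ such that, with absolute implied constants,
$$\M_g(w_0x)\asymp\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big)\asymp(\log x)^\alpha,\qquad |L_f(x)-\M_g(w_0x)|\gg(\log x)^{-1+\frac2\pi\cos\frac{\pi\alpha}2}.$$
{\rm(b)} Let $B>0$ and $0\le A(x)=o((\log\log x)^{2/3})$. For all large $x$ there is a multiplicative $f:\mb N\to[-1,1]$ with $g\ge0$ such that
$$\M_g(w_0x)\ge \frac{e^{A(x)}}{\log x},\qquad |L_f(x)-\M_g(w_0x)|\ge B\M_g(w_0x).$$
\end{thm}

Let $0\le A(x)\le\log\log x$. By Corollary \ref{cor:asymp} and part (a), the relation $L_f(x)\sim\M_g(w_0x)$ holds uniformly over the $f\in\mc F$ with $\M_g(w_0x)\gg e^{A(x)}/\log x$ \emph{if and only if}
$$A(x)/(\log\log x)^{2/3}\to\infty .$$
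Since $\frac2\pi\cos\frac{\pi\alpha}2\le1+\alpha$, part (b) shows that $C_0$ in Theorem \ref{thm:cos} cannot be replaced by a function tending to $0$. We do not determine the admissible values of $C_0$.

\subsubsection{A uniform estimate for complex-valued functions}
The example $f(n)=n^{i\tau}$ shows that \eqref{eq:KM} fails for complex $f$. One further term repairs it. Let
$$\Xi(s):=\frac{1+s}s-w_0^s\zeta(1+s).$$
This function is entire, and $\Xi(0)=0$ by the choice of $w_0$ (cf.\ \cite[Lem.~3.1]{KM}).

\begin{thm}\label{thm:complex}
Let $f:\mb N\to\mb U$ be multiplicative, let $x\ge3$, and let $\tau\in\mb R$ maximise $F_x(t)(1+|t|)^{-1/2}$. Then
$$L_f(x)=\M_g(w_0x)+\Xi(i\tau)\M_f(x)+O\big((\log x)^{-1+2/\pi}\big).$$
\end{thm}

This is related to the Lipschitz theorems of \cite{GSDecay} and \cite[Thm.~1.5]{GHS}, which have the same exponent but carry powers of $\log\log x$.

\section{Applications}
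\subsection{Small and negative values of $L_f(x)$}
Above a threshold of size $(\log x)^{-1+o(1)}$, the two sides of \eqref{eq:trivial} always have the same sign and order of magnitude.

\begin{cor}\label{cor:dich}
There is an absolute constant $C_1$ with the following property. If $x$ is large, $f\in\mc F$, and one of $|L_f(x)|$ and $\M_g(w_0x)$ is at least $\exp(C_1(\log\log x)^{2/3})/\log x$, then
$$\tfrac12\M_g(w_0x)\le L_f(x)\le\tfrac32\M_g(w_0x).$$
\end{cor}

In particular, $L_f(x)>-\exp(C_1(\log\log x)^{2/3})/\log x$ for every $f\in\mc F$. The lower bound in \cite[Cor.~2.1]{KM}, which followed \cite{GSNeg,KK}, is $-c(\log x)^{-1+2/\pi}$.

\subsection{A sharp converse theorem}
\begin{cor}\label{cor:conv}
Fix $C,\e>0$, $\delta\in(0,1)$ and $v\ge1$, and let $x$ be large. If $f\in\mc F$ satisfies
\begin{equation}\label{eq:sieve}
\sum_{\substack{x^{1/v}<p\le x\\ f(p)\ge-\delta}}\frac1p\ge1+\e
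\end{equation}
and $|L_f(x)|\le\exp(C(\log\log x)^{2/3})/\log x$, then $\sum_{p\le x}(1+f(p))/p\ll(\log\log x)^{2/3}$.
\end{cor}

The bound in \cite[Prop.~8.2]{KM} is $(\log\log x)^{3/4}(\log\log\log x)^{1/4}$, with exponents $2/3$ and $1/3$ when $f=\pm1$. Ours matches the example of \cite[Cor.~2.5]{KM}.

\section{Proof Ideas}
\subsection{On the proof of Theorem \ref{thm:main}}
In the variable $u=\log x$, the error $L_f(x)-\M_g(w_0x)$ is the convolution of a fixed kernel with one measure for each prime. We absorb the primes up to $z$ into the kernel. Its Fourier transform is then $O(H(z))$, and its $L^1$ norm is $O(J(z))$ by a version of Hal\'asz' argument.

We group the larger primes into cells according to the size of $\log p$. The integers with $j$ prime factors in prescribed cells contribute a convolution $\phi$ of $j$ bounded functions on $[0,1]$. Our key estimate, Proposition \ref{prop:conv}, is a dichotomy for \emph{arbitrary} such convolutions. Near any given point, either $\phi$ is at most $C^j/\sqrt{j!}$, or its non-negative majorant behaves like a tilted Gaussian. In the second case the kernel acts with norm $O(H(z))$ relative to the actual size of that majorant, so no lower bound for $\M_{|g|}$ is needed. With $R\approx\log(\log x/\log z)$, the first case costs only
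$$\sum_j\frac{(CR)^j}{j!^{3/2}}=\exp(O(R^{2/3})).$$

The proof of the dichotomy uses Cram\'er's exponential tilting and Hal\'asz' sumset argument for the level sets of a characteristic function \cite{Hal77}. We truncate densities in the spirit of \cite{BCG}, and we use the $L^\infty\times L^2\times L^2$ device of \cite{GHS}.

\subsection{The exponent and the examples}
The cosine in \eqref{eq:cos} comes from maximising $F_z(t)$ for given $F_z(0)$. Such optimisations go back to Hall and Tenenbaum \cite{HT}; see also \cite{TenMV} and \cite[Sec.~5]{MR}. The extremal $f$ equals $1$ precisely when $t\log p$ lies in an arc. Functions of this type, and the scale $(\log\log x)^{2/3}$, appear in \cite[Sec.~8]{KM}. As there and in \cite{GSNeg}, we use the primes beyond $\sqrt x$ to align signs.

\section{Proof of the main theorem}
\subsection{Auxiliary bounds}
We write $X:=\log x$ and $\ell:=\log X$. The letters $c,C$ denote positive absolute constants, which may change from line to line. For an integrable function or finite complex measure $K$ on $\mb R$, put
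$$\|K\|:=\int|K|,\qquad\hat K(s):=\int e^{-su}K(u)\,du,\qquad\|K\|_*:=\sup_{t\in\mb R}|\hat K(it)|.$$
Let $\delta_u$ be the unit mass at $u$, and let $\omega_\eta:=\eta^{-1}1_{[0,\eta]}$. Fix a smooth $\psi:\mb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. If $|\lambda|W\le1$, the Fourier transform of $\psi(u/W)e^{\lambda u}$ has bounded $L^1$ norm, so
\begin{equation}\label{eq:cut}
\|K(u)\psi(u/W)e^{\lambda u}\|_*\ll\|K\|_*.
\end{equation}
For an arithmetic function $h$, let $h_z$ be its restriction to the integers with no prime factor exceeding $z$, and put
$$\nu_h:=\sum_n\frac{h(n)}n\delta_{\log n},\qquad A_h(z):=\sum_{p\le z}\frac{|h(p)|}p.$$

\begin{lem}\label{lem:aux}
{\rm(a)} If $h$ is multiplicative and $|h(n)|\le d(n)$, then for $z\ge2$ and a suitable $C$,
$$\M_{|h|}(z)\ll \frac{e^{A_h(z)}}{\log z},\qquad\sum_{n\le z^C}\frac{|h_z(n)|}n\gg e^{A_h(z)}.$$
{\rm(b)} If $P\ge2$ and $P^{-1/2}\le\eta\le1$, then $\sum_{P\le p\le Pe^\eta}1/p\ll\eta/\log P$.\\
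{\rm(c)} Let $\varphi$ be $2\pi$-periodic with mean $\bar\varphi$, and suppose that $\sup|\varphi|$ and the variation of $\varphi$ over a period are at most $V$. For $t\ne0$ and $2\le w\le z$,
$$\sum_{w<p\le z}\frac{\varphi(t\log p)}p=\bar\varphi\log\frac{\log z}{\log w}+O\Big(\frac V{|t|\log w}+\frac{V(1+|t|)}{e^{\sqrt{\log w}}}\Big).$$
\end{lem}
\begin{proof}
The first bound in (a) is from \cite{HR}. For the second, the weights $\mu^2(n)|h_z(n)|/n$ have total mass $\asymp e^{A_h(z)}$, and the mean of $\log n$ with respect to them is $O(\log z)$. Now apply Markov's inequality. Part (b) is the Brun--Titchmarsh inequality, and (c) is due to Hall and Tenenbaum; see \cite[Lem.~III.4.13]{Ten}.
\end{proof}

We also use the prime number theorem with the classical error term, and the standard estimate
\begin{equation}\label{eq:zeta}
\exp\Big(\sum_{p\le z}\frac{\cos(t\log p)}p\Big)\asymp\Big|\zeta\Big(1+\frac1{\log z}+it\Big)\Big|.
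\end{equation}
Away from the pole, $\zeta$, $1/\zeta$ and $\zeta'/\zeta$ are $O(\log(2+|t|))$ at $\sigma+it$ whenever $\sigma\ge1-c/\log(2+|t|)$; see \cite[Ch.~6]{MV}. Finally, Mertens' theorem gives $H(v)\asymp H(z)$ for $z\le v\le z^2$, and $H(v)\ll H(z)\log v/\log z$ for $v\ge z$. Hence
\begin{equation}\label{eq:Jgrow}
H(z)\ll J(z),\qquad J(v)\ll J(z)\frac{\log v}{\log z}\qquad(v\ge z\ge3).
\end{equation}

\subsection{The small primes}
For $u\in\mb R$ let $\Delta_f(u):=L_f(e^u)-\M_{1\ast f}(w_0e^u)$, which vanishes for $u<-\log w_0$. Directly from the definition,
\begin{equation}\label{eq:laplace}
\Delta_{f\ast h}=\Delta_f\ast\nu_h,\qquad\hat\Delta_f(s)=\frac{\Xi(s)}{1+s}L(1+s,f)\quad(\Re s>0),
\end{equation}
where $L(s,f):=\sum_nf(n)n^{-s}$. For $1$-bounded $f$, \eqref{eq:trivial} and Dirichlet's estimate for $\sum_{n\le x}d(n)$ give
\begin{equation}\label{eq:var}
\Delta_f(u)\ll1,\qquad\operatorname{Var}_{[u,u+\eta]}\Delta_f\ll\eta(2+|u|)+e^{-|u|/2}\quad(0<\eta\le1),
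\end{equation}
where $\operatorname{Var}$ denotes total variation.

We factor $\Delta_f=k\ast\nu_h$ in two ways. From now on $(k,h,\epsilon)$ denotes either of the triples
$$(\Delta_\mu,\ 1\ast f,\ +1),\qquad(\Delta_1,\ \mu\ast f,\ -1).$$
The second is needed only when $\alpha>0$ in Theorem \ref{thm:cos}. In both cases $|h(n)|\le d(n)$ and $h(p)=f(p)+\epsilon$. By the prime number theorem and Dirichlet's estimate respectively,
\begin{equation}\label{eq:decay}
k(u)\ll e^{-c_1\sqrt{|u|}}
\end{equation}
for an absolute $c_1>0$. Put $K_z:=k\ast\nu_{h_z}$. Then $K_z=\Delta_{f'}$, where $f'$ is multiplicative, agrees with $f$ on the powers of primes $p\le z$, and agrees with $\mu$ (respectively $1$) on all other prime powers. Thus $K_z$ satisfies \eqref{eq:var}, and $\Delta_f(u)=K_{2x}(u)$ for $u\le X$.

\begin{lem}\label{lem:fourier}
For $z\ge3$, $y:=\log z$ and integers $r\ge0$, we have $\|u^rK_z\|_*\ll(Cy)^rr!^2H(z)$.
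\end{lem}
\begin{proof}
We must bound the $r$th derivative at $s=it$ of
$$\hat K_z(s)=\frac{\Xi(s)}{1+s}\zeta(1+s)^{-\epsilon}L(1+s,h_z).$$
This function is holomorphic on the disc $|s-it|\le c/\log(z+|t|)$. There $p^{-s}-p^{-it}\ll(\log p)/y$ for $p\le z$, so \eqref{eq:zeta} gives
\begin{equation}\label{eq:disc}
\hat K_z(s)\ll\Big|\frac{\Xi(s)}{1+s}\Big|\,\Big|\frac{\zeta(1+1/y+it)}{\zeta(1+s)}\Big|^{\epsilon}F_z(t).
\end{equation}
If $|t|\le1$, then $\Xi(s)\ll|s|\ll|t|+1/y$, and the quotient of zeta values has modulus $\asymp|s|/(|t|+1/y)$. If $1<|t|\le z$, then $\Xi(s)\ll\log(2+|t|)$, and the quotient has modulus $\asymp1$ because $\zeta'/\zeta\ll y$. In both cases $\hat K_z(s)\ll H(z)$, and Cauchy's estimate gives the claim.

If $|t|>z$, then $\hat K_z(s)\ll|t|^{-1/2}$ on the disc. The derivative is therefore $\ll r!(C\log|t|)^r|t|^{-1/2}\le(2C)^rr!^2$.
\end{proof}

\begin{prop}\label{prop:hal}
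Let $z\ge3$ and $y:=\log z$.\\
{\rm(a)} For integers $r\ge0$ we have $\displaystyle\|u^rK_z\|\ll C^rr!^2\int_2^zH(v)(\log v)^{r-1}\frac{dv}v$.\\
{\rm(b)} For $u\ge y/2$ we have $K_z(u)\ll J(z)/u$.
\end{prop}
\begin{proof}
The weight $\varpi(u):=\exp(\frac14c_1\sqrt{|u|/y})$ satisfies $\varpi(u+v)\le\varpi(u)\varpi(v)$ and $|u|^r\le(Cy)^rr!^2\varpi(u)$. Since $\varpi(u)\ll e^{|u|/(2y)}$, we have
\begin{equation}\label{eq:weight}
\int\varpi\,d\nu_{|h_z|}\ll y^2,\qquad\text{and hence}\qquad K_z(u)\ll y^2/\varpi(u).
\end{equation}
This proves both claims for $z\le z_0$, where $z_0$ is a large absolute constant.

For $z>z_0$, let $\nu'_z$ be the part of $\nu_h$ coming from the $n>1$ whose prime factors all lie in $(\sqrt z,z]$. Then $K_z-K_{\sqrt z}=K_{\sqrt z}\ast\nu_z'$. Write such an $n$ as $pm$, use $d(n)\le2d(m)$, and sum over $p$ by Lemma \ref{lem:aux}(b). Since $\sum_md(m)m^{-1+1/y}\ll1$ over the relevant $m$, we get
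\begin{equation}\label{eq:block}
\nu_z'\ast\omega_\eta(u)\ll y^{-1}e^{-|u|/y}\qquad(z^{-1/4}\le\eta\le1).
\end{equation}

(a) Take $\eta=y^{-4}$ and put $N:=K_{\sqrt z}\ast\nu_z'\ast\omega_\eta$. By \eqref{eq:block}, $\|u^r(\nu'_z\ast\omega_\eta)\|_2\ll(Cy)^rr!\,y^{-1/2}$. Plancherel's theorem and Lemma \ref{lem:fourier} then give
$$\|u^rN\|_2\le\sum_{a=0}^r\binom ra\|u^aK_{\sqrt z}\|_*\|u^{r-a}(\nu_z'\ast\omega_\eta)\|_2\ll(Cy)^rr!^2H(z)y^{-1/2}.$$
By the Cauchy--Schwarz inequality,
$$\|u^rN\|\ll y^{1/2}\|(1+|u|/y)u^rN\|_2\ll(Cy)^rr!^2H(z).$$
To remove $\omega_\eta$, note that \eqref{eq:var} and \eqref{eq:decay} give
$$\int_n^{n+1}|k-k\ast\omega_\eta|\ll\min\{\eta(2+|n|),e^{-c_1\sqrt{|n|}}\}\qquad(n\in\mb Z).$$
Taking the geometric mean, we get $\int|k-k\ast\omega_\eta|\varpi\ll\eta^{1/2}=y^{-2}$. So $\int|K_z-K_{\sqrt z}-N|\varpi\ll1$ by \eqref{eq:weight}. Altogether,
$$\|u^r(K_z-K_{\sqrt z})\|\ll(Cy)^rr!^2H(z).$$
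Summing this over $z,z^{1/2},z^{1/4},\dots$ until we pass below $z_0$ proves (a).

(b) As $z>z_0$, $u$ is large. Take $\eta=u^{-2}$, so that $K_z(u)=K_z\ast\omega_\eta(u)+O(1/u)$ by \eqref{eq:var}. Let $Z_i:=z^{2^{-i}}$, and let $I\ge0$ be minimal with $Z_I\le u^8$. Then $K_{Z_I}\ast\omega_\eta(u)\ll1/u$ by \eqref{eq:weight} for $Z_I$. For $i<I$, \eqref{eq:block} applies to $N_i:=\nu'_{Z_i}\ast\omega_\eta$, and (a) gives
$$u^2|K_{Z_{i+1}}\ast N_i(u)|\ll\|v^2K_{Z_{i+1}}\|\,\|N_i\|_\infty+\|K_{Z_{i+1}}\|\,\|v^2N_i\|_\infty\ll2^{-i}yJ(z).$$
Summing over $i<I$ completes the proof.
\end{proof}

\subsection{An inequality for multiple convolutions}
This subsection involves no arithmetic. For a probability density $q$ on $[0,1]$, set
$$d_q(t):=\min_{|\beta|=1}\|e^{itv}-\beta\|_{L^2(q(v)dv)}=\sqrt{2-2|\hat q(it)|}.$$
This function is even and subadditive in $t$.

\begin{lem}\label{lem:peaks}
Let $\mc T\subset\mb R$ be $1$-separated. Then $\sum_{t\in\mc T}|\hat q(it)|^2\ll\|q\|_\infty$. If also $|t|\ge1$ on $\mc T$, then
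$$\#\{t\in\mc T:|\hat q(it)|\ge1-\eta\}\ll\|q\|_\infty\sqrt\eta\qquad(0<\eta\le1/2).$$
\end{lem}
\begin{proof}
With $U(t)=\hat q(it)$ we have $|U(t)|^2\le\int_{t-1/2}^{t+1/2}(|U|^2+2|UU'|)$. The first claim follows from Plancherel's theorem, since $\int q^2\le\|q\|_\infty$.

For the second, let $t_0<\dots<t_n$ be the $n$ points in question together with $0$, and let $N:=\lfloor(2\eta)^{-1/2}\rfloor$. The $Nn$ numbers
$$at_n+(N-1-a)t_0+t_b\qquad(0\le a<N,\ 1\le b\le n)$$
are $1$-separated. At each of them $1-|\hat q|\le N^2\eta\le1/2$, by subadditivity of $d_q$. The first claim now gives $Nn\ll\|q\|_\infty$.
\end{proof}

We next prove a local limit theorem in which $m$ summands may have densities of size about $\sqrt m$.

\begin{lem}\label{lem:llt}
There is an absolute constant $B\ge3$ with the following property. Let $p_1,\dots,p_j$ be probability densities on $[0,1]$ with means $a_1,\dots,a_j$, and let $p:=p_1\ast\dots\ast p_j$ have mean $a$ and variance $\sigma^2$. Suppose that for some $\lambda\in\mb R$ and $m\ge1$,
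$$p_i(v)\le B^{-1}\sqrt m\,e^{\lambda(v-a_i)}\qquad(0\le v\le1)$$
holds for at least $m$ indices $i$. Then $m\ge2$, $\sigma\ge1$, $|\lambda|\le\sqrt m$ and $\|p\|_\infty\le1/\sigma$. Moreover, $p(u)\ge1/(4\sigma)$ whenever $|u-a|\le1$.
\end{lem}
\begin{proof}
The implied constants in this proof do not depend on $B$. Put $\theta:=B/\sqrt m$, and suppose that the hypothesis holds for $i\le m$.

\emph{Step 1: a bounded component.} Fix $i\le m$. Let $V$ have density $q:=p_i$, and put $\xi:=\lambda(V-a_i)$. As $\mb E\xi=0$,
\begin{equation}\label{eq:quant}
\int_0^\infty\mb P(\xi\le1-s)\,ds=\mb E\max\{1-\xi,0\}\ge1.
\end{equation}
If $\lambda\ne0$, the integrand is at most $e^{1-s}/(\theta|\lambda|)$. Hence $|\lambda|\le e/\theta\le\sqrt m$, and so $\|q\|_\infty\le\sqrt me^{\sqrt m}$. By \eqref{eq:quant} there is also an $s\ge0$ with $\rho:=\mb P(\xi\le1-s)\ge\frac14e^{-s/4}$. The density $q'$ of $V$ conditioned on this event satisfies $\rho q'\le q$ and
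$$1\le\|q'\|_\infty\le\frac{e^{1-s}}{\rho\theta}\ll\frac{\rho^3}\theta .$$
It follows that $m\gg B^2$ and $\rho\gg m^{-1/6}$. The variance of $V$ is $\gg\rho\|q'\|_\infty^{-2}\gg\theta^2$. Summing over $i\le m$ gives $\sigma\gg B$.

\emph{Step 2: large frequencies.} Let $\mc T$ be $1$-separated, with $|t|\ge1$ on $\mc T$. We have $1-|\hat q|\ge\rho(1-|\hat q'|)$. By Lemma \ref{lem:peaks} for $q'$ and partial summation, the points with $|\hat q'(it)|\ge1/2$ contribute
$$\ll\|q'\|_\infty(m\rho)^{-1/2}\ll1/B$$
to $\sum_{\mc T}|\hat q(it)|^{m/2}$. By Lemma \ref{lem:peaks} for $q$, the other points contribute
$$\ll(1-\rho/2)^{m/2-2}\|q\|_\infty\ll \sqrt m\exp(\sqrt m-cm^{5/6})\ll1/B.$$
The inequality of arithmetic and geometric means gives $|\hat p|^{1/2}\le m^{-1}\sum_{i\le m}|\hat p_i|^{m/2}$. Therefore
\begin{equation}\label{eq:peaksum}
\sum_{t\in\mc T}|\hat p(it)|^{1/2}\ll1/B.
\end{equation}

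The function $D(t):=(\sum_{i\le j}d_{p_i}(t)^2)^{1/2}$ is even and subadditive, and $|\hat p(it)|\le e^{-D(t)^2/2}$. If $V,V'$ are independent with a common density $q$ on $[0,1]$ and $|t|\le1$, then
$$d_q(t)^2\ge1-|\hat q(it)|^2=\mb E\big(1-\cos(t(V-V'))\big)\ge\tfrac14t^2\mb E(V-V')^2.$$
So $D(t)\ge\sigma|t|/2$ for $|t|\le1$. If $t^*$ minimises $D$ on a closed unit interval $I$, then $2D(t)\ge D(t-t^*)\ge\sigma|t-t^*|/2$ on $I$. Hence
$$\int_I|\hat p(it)|\,dt\ll\sigma^{-1}\max_{t\in I}|\hat p(it)|^{1/2}.$$
Applying \eqref{eq:peaksum} to alternate unit intervals, we obtain $\int_{|t|\ge1}|\hat p(it)|\,dt\ll1/(B\sigma)$.

\emph{Step 3: small frequencies.} For $|t|\le\sigma^{-2/3}$, Taylor expansion of each factor gives
$$e^{ita}\hat p(it)=\exp\big(-\sigma^2t^2/2+O(\sigma^2|t|^3)\big).$$
For $\sigma^{-2/3}<|t|\le1$ we have $|\hat p(it)|\le e^{-\sigma^2t^2/8}$. Fourier inversion now yields
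$$p(u)=\frac{e^{-(u-a)^2/(2\sigma^2)}}{\sigma\sqrt{2\pi}}+O\Big(\frac1{\sigma^2}+\frac1{B\sigma}\Big).$$
Since $\sigma\gg B$, the lemma follows for $B$ large enough.
\end{proof}

\begin{prop}\label{prop:conv}
Let $\chi_i,\chi_i^+$ $(1\le i\le j)$ be measurable functions supported in $[0,1]$, with $|\chi_i|\le\chi_i^+\le1$. Put $\phi:=\chi_1\ast\dots\ast\chi_j$ and $\phi^+:=\chi_1^+\ast\dots\ast\chi_j^+$. If $K\in L^1(\mb R)$ is supported in $[-b,b]$, where $0<b\le1/(2j)$, then for every $u\in\mb R$,
$$|K\ast\phi(u)|\ll\|K\|_*\inf_{|v-u|\le b}\phi^+(v)+\|K\|\frac{C^j}{\sqrt{j!}}.$$
\end{prop}
\begin{proof}
We take $C=4eB$. The claim is trivial unless $\phi^+(u_0)>C^j/\sqrt{j!}$ for some $u_0\in[u-b,u+b]$, which we now assume. Then $j\ge2$, and each $Z_i(\lambda):=\int\chi_i^+(v)e^{\lambda v}dv$ is positive. Choose $\lambda\in[-j,j]$ to minimise $S:=e^{-\lambda u_0}\prod_iZ_i(\lambda)$. Put $p_i(v):=\chi_i^+(v)e^{\lambda v}/Z_i(\lambda)$, and use the notation of Lemma \ref{lem:llt}. With $\theta_i:=Z_i(\lambda)e^{-\lambda a_i}$, we have
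\begin{equation}\label{eq:tilt}
p_i(v)\le\theta_i^{-1}e^{\lambda(v-a_i)},\qquad\phi^+(v)=Se^{-\lambda(v-u_0)}p(v).
\end{equation}
The derivative of $\log S$ in $\lambda$ is $a-u_0$, so minimality gives $\lambda(a-u_0)\le0$. Thus $S=e^{\lambda(a-u_0)}\prod_i\theta_i\le\prod_i\theta_i$. Order the indices so that $\theta_1\ge\dots\ge\theta_j$. As $\|p\|_\infty\le\|p_j\|_\infty\le e^j/\theta_j$, we get
$$\frac{(4eB)^j}{\sqrt{j!}}<\phi^+(u_0)\le e^j\theta_1\cdots\theta_{j-1}.$$
Hence $\theta_m\ge2B/\sqrt m$ for some $m<j$, and Lemma \ref{lem:llt} applies. It gives $|\lambda|\le\sqrt m<j$, so the minimum is interior and $a=u_0$. By \eqref{eq:tilt} and $b\le1/(2j)$,
\begin{equation}\label{eq:lower}
\inf_{|v-u|\le b}\phi^+(v)\gg S/\sigma .
\end{equation}

Now sort the indices $i\le m$ by the variance of $p_i$ and deal them alternately into two classes. Do the same with the indices $i>m$. Each variance is at most $1/4$, so the total variances of the two classes differ by at most $1/2$. Both are therefore at least $\sigma^2/4$. Each class contains at least $m':=\lfloor m/2\rfloor\ge m/4$ indices with $\theta_i\ge B/\sqrt{m'}$. By Lemma \ref{lem:llt}, the convolution of the $p_i$ over either class is $O(1/\sigma)$, and so has $L^2$ norm $O(\sigma^{-1/2})$.

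Let $q_1,q_2$ be the convolutions of the functions $\chi_i(v)e^{\lambda v}/Z_i(\lambda)$ over the two classes. They are majorised by the densities just considered, and $\phi(v)=Se^{-\lambda(v-u_0)}q_1\ast q_2(v)$. By Plancherel's theorem and \eqref{eq:cut},
$$|K\ast\phi(u)|=Se^{-\lambda(u-u_0)}\big|(Ke^{\lambda\,\cdot})\ast q_1\ast q_2(u)\big|\ll S\|K\|_*\|q_1\|_2\|q_2\|_2\ll\|K\|_*\frac S\sigma .$$
Comparing with \eqref{eq:lower} finishes the proof.
\end{proof}

For a finite measure $Q$, write $\exp_*(Q):=\delta_0+\sum_{j\ge1}Q^{\ast j}/j!$.

\begin{prop}\label{prop:cells}
Let $R,Y\ge1$. Let $Q,Q^+$ be measurable functions supported in $[Y,Ye^R]$, with $|Q(v)|\le Q^+(v)\le C_2/v$ for an absolute constant $C_2$. Put $E:=\exp_*(Q)-\delta_0$ and $E^+:=\exp_*(Q^+)-\delta_0$. If $K\in L^1(\mb R)$ is supported in $[-W,W]$, where $0<W\le Y/(2R^2)$, then for every $u\in\mb R$,
$$|K\ast E(u)|\ll\|K\|_*\inf_{|v-u|\le W}E^+(v)+\|K\|\frac{\exp(CR^{2/3})}{Y+|u|}.$$
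\end{prop}
\begin{proof}
On $[nY,(n+1)Y)$, for $1\le n\le e^R$, write $Q(v)=C_2(nY)^{-1}\chi_n(v/Y-n)$. Define $\chi_n^+$ from $Q^+$ in the same way, so that $|\chi_n|\le\chi_n^+\le1$. With $N:=n_1+\dots+n_j$,
$$E(v)=\frac1Y\sum_{j\ge1}\frac{C_2^j}{j!}\sum_{n_1,\dots,n_j\le e^R}\frac{(\chi_{n_1}\ast\dots\ast\chi_{n_j})(v/Y-N)}{n_1\cdots n_j},$$
and similarly for $E^+$. Convolve each term with $K$. For $j\le R^2$ we apply Proposition \ref{prop:conv} to the kernel $YK(Y\cdot)$, which has the same norms as $K$. A sum of infima is at most the infimum of the sum, so this produces the first term in the claim. For $j>R^2$ we use only $|\chi_{n_1}\ast\dots\ast\chi_{n_j}|\le1$.

It remains to add up the remainders. A tuple contributes to $K\ast E(u)$ only if $N-1\le u/Y\le N+j+1$. In that case its largest entry is at least $N/j\ge(1+|u|/Y)/(4j)$, and takes at most $j+3$ values once the other entries are fixed. Thus, over the contributing tuples,
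$$\frac1Y\sum\frac1{n_1\cdots n_j}\ll\frac{j^3(R+1)^{j-1}}{Y+|u|}.$$
The total remainder is therefore
$$\ll\frac{\|K\|}{Y+|u|}\bigg(\sum_{j\ge1}\frac{(CR)^j}{j!^{3/2}}+\sum_{j>R^2}\frac{(C\sqrt j)^j}{j!}\bigg).$$
The second sum is $O(1)$. The first is at most $\big(\sum_j(CR)^{2j/3}/j!\big)^{3/2}\le\exp(\frac32(CR)^{2/3})$.
\end{proof}

\subsection{Completing the proof}
Theorem \ref{thm:main} is the case $h=g$ of the next statement.

\begin{prop}\label{prop:main}
For either choice of $h$, and $3\le z\le x$,
$$\Delta_f(X)\ll H(z)e^{-A_h(z)}\M_{|h|}(w_0x)+\frac{J(z)}X\exp\Big(C\Big(\log\frac X{\log z}\Big)^{2/3}\Big).$$
\end{prop}
\begin{proof}
Let $R_0$ be a large absolute constant, and put
$$y:=\log z,\qquad R:=R_0+\log(X/y),\qquad W:=R^3y,\qquad Y:=4R^5y,\qquad Z:=e^Y.$$
If $Y\ge X$, then $R=O(1)$. In that case Proposition \ref{prop:hal}(b) and \eqref{eq:Jgrow} give $\Delta_f(X)=K_{2x}(X)\ll J(z)/X$. So assume that $Y<X$. Since $\ell\le y+R$, we have $Z\ge X^{100}$.

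\emph{Step 1: smoothing the large primes.} Factor $\nu_{h_{2x}}=\nu_1\ast\nu_2\ast\nu_3$ according to the primes in $[2,z]$, $(z,Z]$ and $(Z,2x]$. Let
$$P:=\sum_{Z<p\le2x}\frac{h(p)}p\delta_{\log p},\qquad Q:=P\ast\omega_{X^{-10}},\qquad Q^+:=|P|\ast\omega_{X^{-10}}.$$
By Lemma \ref{lem:aux}(b), $Q$ and $Q^+$ satisfy the hypotheses of Proposition \ref{prop:cells}. Define $E,E^+$ as there. Comparing Euler factors gives $\|\nu_3-\exp_*(P)\|\ll X^2/Z$. If a function $T$ has supremum norm and Lipschitz constant $O(X^2)$, then $T\ast(P^{\ast j}-Q^{\ast j})\ll jX^{-8}\|P\|^j$. As $e^{\|P\|}\ll X^2$, it follows that
\begin{equation}\label{eq:replace}
T\ast\nu_3=T+T\ast E+O(1/X),\qquad T\ast|\nu_3|=T+T\ast E^+ +O(1/X),
\end{equation}
the second estimate being proved in the same way as the first.

Let $\omega:=\omega_{X^{-2}}$. By \eqref{eq:var}, $\Delta_f(X)=\omega\ast K_Z\ast\nu_3(X)+O(1/X)$. Apply \eqref{eq:replace} with $T=\omega\ast K_Z$. Proposition \ref{prop:hal}(b) and \eqref{eq:Jgrow} give $T(X)\ll R^5J(z)/X$, so
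\begin{equation}\label{eq:reduced}
\Delta_f(X)=\nu_2\ast\omega\ast K_z\ast E(X)+O(R^5J(z)/X).
\end{equation}

\emph{Step 2: applying the convolution inequality.} Write $K_z=K'+K''$, where $K'(u):=K_z(u)\psi(u/W)$. By \eqref{eq:cut}, Lemma \ref{lem:fourier} and Proposition \ref{prop:hal}(a), we have $\|K'\|_*\ll H(z)$ and $\|K'\|\ll J(z)$. With $r:=\lceil R\rceil$, the same proposition gives
$$\|K''\|\le W^{-r}\|u^rK_z\|\ll(C/R)^rJ(z).$$
Also $\|E\|_\infty\le\|Q\|_\infty e^{\|Q\|}\ll e^{CR}/X$, because $X\le Ye^R$. Hence $K''\ast E\ll J(z)/X$. We apply Proposition \ref{prop:cells} to $K'$, with $2W$ in place of $W$, and then average against $\omega$. For all $u$ this gives
\begin{equation}\label{eq:point}
\omega\ast K_z\ast E(u)\ll H(z)\inf_{|v-u|\le W}E^+(v)+J(z)e^{CR^{2/3}}\Big(\frac1X+\frac1{Y+|u|}\Big).
\end{equation}

\emph{Step 3: restoring the small primes.} Let $T_0(u):=\max\{0,1-|u-1|\}$. By Lemma \ref{lem:aux}(a), $\int_0^WT_0\ast|\nu_1|\gg e^{A_h(z)}$. Therefore
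$$\inf_{|v-u|\le W}E^+(v)\ll e^{-A_h(z)}\,T_0\ast|\nu_1|\ast E^+(u).$$
By \eqref{eq:replace},
$$T_0\ast|\nu_1|\ast|\nu_2|\ast E^+(X)\le T_0\ast\nu_{|h|}(X)+O(1/X)\ll\M_{|h|}(w_0x)+1/X.$$
So the first term in \eqref{eq:point} contributes $\ll H(z)e^{-A_h(z)}\M_{|h|}(w_0x)+J(z)/X$ to \eqref{eq:reduced}. For the second term, use $(Y+|X-v|)^{-1}\le(1+v/Y)/X$ for $v\ge0$, together with
$$\int(1+v/Y)\,d|\nu_2|(v)\le\prod_{z<p\le Z}\big(1-p^{-1+1/Y}\big)^{-2}\ll R^{10}.$$
The powers of $R$ are absorbed by $e^{CR^{2/3}}$.
\end{proof}

\section{Proof of Theorems \ref{thm:cos} and \ref{thm:complex}, and of the corollaries}
\subsection{Real-valued functions}
Let $f$ be real-valued, so that $|h(p)|=1+\epsilon f(p)$. Put
$$b(\theta):=\frac2\pi(\sin\theta-\theta\cos\theta),\qquad\Phi(A):=\frac{2\ell}\pi\sin\frac{\pi A}{2\ell}.$$
The error term in \eqref{eq:cos} is $e^{\Phi(A)}/X$ with $A=(1\pm\alpha)\ell$, for either sign.

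\begin{lem}\label{lem:H}
Uniformly for $0\le\theta\le\pi$ and $z\ge2$, we have $H(z)\ll e^{A_h(z)\cos\theta}(\log z)^{b(\theta)}$.
\end{lem}
\begin{proof}
Write $q:=\cos\theta$, $b:=b(\theta)$ and $\varphi(u):=|\epsilon\cos u-q|-q$. Then
$$f(p)\cos(t\log p)\le q|h(p)|+\varphi(t\log p).$$
The mean of $\varphi$ is $b$. In particular $b\ge|q|-q$, so $\varphi\le1+b$ and $q|h(p)|+b\ge0$. The last inequality shows that the claimed bound is $\gg1$.

Take $w:=\min\{z,e^{1/|t|}\}$ if $|t|\le1$ (with $w:=z$ if $t=0$), and $w:=\min\{z,\exp(\log^2(2+|t|))\}$ otherwise. Use $\varphi\le1+b$ for $p\le w$, and Lemma \ref{lem:aux}(c) for $w<p\le z$. This gives $F_z(t)\ll e^{qA_h(z)}(\log z)^b\log w$. The weight in the definition of $H$ is $O(1/\log w)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:cos}
Let $C_0$ be a large absolute constant, and let $x$ be large. Suppose that $C_0\ell^{2/3}\le A\le\ell$ and that $\M_{|h|}(w_0x)\ll e^A/X$ for one of the two choices of $h$. Then $\Delta_f(X)\ll e^{\Phi(A)}/X$.
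\end{prop}
\begin{proof}
Let $\theta:=\pi A/(2\ell)\le\pi/2$, $q:=\cos\theta\ge0$ and $b:=b(\theta)$. Then
$$\Phi(A)=qA+b\ell,\qquad1-q\le\theta^2/2,\qquad b=\frac2\pi\int_0^\theta u\sin u\,du\ge\theta^3/8.$$
For $3\le z\le x$ write $R=R(z):=\log(X/\log z)$ and $U=U(z):=A-A_h(z)$. Since $A_h$ is non-decreasing, Lemma \ref{lem:H} gives
\begin{equation}\label{eq:HJ}
H(z)\ll e^{\Phi(A)-qU-bR},\qquad J(z)\ll\theta^{-3}e^{\Phi(A)-qU-bR}.
\end{equation}
Let $C$ be the constant of Proposition \ref{prop:main}, and consider
$$\Gamma(z):=U(z)-CR(z)^{2/3}-3\log(2/\theta).$$
If $C_0$ is large enough, then $\Gamma(3)>0$. Also, $\Gamma$ is continuous apart from jumps of size at most $1$.

If $\Gamma(x)\ge0$, then Proposition \ref{prop:hal}(b) and \eqref{eq:HJ} give
$$Xe^{-\Phi(A)}|\Delta_f(X)|\ll\theta^{-3}e^{-qU(x)}\ll\theta^{-3(1-q)}\ll1.$$
Otherwise there is a $z\in[3,x]$ with $|\Gamma(z)|\le1$. For this $z$, Proposition \ref{prop:main} and \eqref{eq:HJ} give
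$$Xe^{-\Phi(A)}|\Delta_f(X)|\ll e^{-qU-bR}\big(e^U+\theta^{-3}e^{CR^{2/3}}\big)\ll e^{(1-q)U-bR}.$$
The last exponent is at most $\frac C2(\theta^3R)^{2/3}-\frac18\theta^3R+O(1)$, which is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cos}]
We begin with (b). Put $A:=(1-|\alpha|)\ell$, so that $A\ge-O(1)$. Take $\epsilon=1$ if $\alpha\le0$, and $\epsilon=-1$ otherwise. Then $A_h(x)=A+O(1)$. If $A\ge C_0\ell^{2/3}$, the claim follows from Lemma \ref{lem:aux}(a) and Proposition \ref{prop:cos}. If not, then $\Phi(A)=A+O(1)$, and \eqref{eq:decay} and Lemma \ref{lem:aux}(a) give
$$|\Delta_f(X)|\le|k|\ast\nu_{|h|}(X)\ll\sum_{0\le n\le X+1}\frac{e^{A}}{1+n}e^{-c_1\sqrt{|X-n|}}\ll\frac{e^A}X.$$

Now let $\alpha$ be as in (a). If $\alpha\le0$, apply Proposition \ref{prop:cos} with $h=g$ and $A=(1+\alpha)\ell$. If $\alpha>0$, let $\alpha'$ be the parameter in (b). By Lemma \ref{lem:aux}(a), $\alpha-O(1/\ell)\le\alpha'\le1+O(1/\ell)$. So $\cos(\pi\alpha'/2)\le\cos(\pi\alpha/2)+O(1/\ell)$, and (a) follows from (b).
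\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:asymp}, \ref{cor:dich} and \ref{cor:conv}]
Write $\M_g(w_0x)=e^A/X$, so that $A\le2\ell+O(1)$. Since $\theta-\sin\theta\ge\theta^3/\pi^2$ on $[0,\pi]$, we have $\Phi(A)-A\le-A^3/(4\ell^2)+O(1)$ for $A\ge0$. Corollary \ref{cor:asymp} now follows from Theorem \ref{thm:cos}(a).

Choose $C'\ge C_0$ so large that the relative error there is at most $1/2$ when $A\ge C'\ell^{2/3}$. For smaller $A$, Theorem \ref{thm:cos}(a) shows that $L_f(x)$ and $\M_g(w_0x)$ are both $O(\exp(C'\ell^{2/3})/X)$. This proves Corollary \ref{cor:dich} with $C_1=C'+1$.

Finally, Kerr and Klurman \cite[Sec.~3]{KK} (see also \cite[Lem.~5.3]{KM}) proved that for $f\in\mc F$ and large $x$, \eqref{eq:sieve} implies $\M_g(x)\gg_{\e,\delta,v}\exp(\sum_{p\le x}f(p)/p)$. Under the hypotheses of Corollary \ref{cor:conv}, Corollary \ref{cor:dich} gives $\M_g(x)\le w_0\M_g(w_0x)\le\exp(O(\ell^{2/3}))/X$. Comparing the two bounds proves Corollary \ref{cor:conv}.
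\end{proof}

\subsection{Complex-valued functions}
\begin{proof}[Proof of Theorem \ref{thm:complex}]
We may assume that $x$ is large. Put $\Lambda:=\log^2(2+|\tau|)$. Since $1/X\ll F_x(t)\ll X$, we have $\tau\ll X^4$ and $\Lambda\ll\ell^2$. Consider
$$\Delta_f^\tau(u):=\Lambda^{-1}\big(\Delta_f(u)-\Xi(i\tau)\M_f(e^u)\big).$$
With $\tau$ held fixed, this satisfies \eqref{eq:laplace} with $\Xi(s)$ replaced by $(\Xi(s)-\Xi(i\tau))/\Lambda$. As $\Xi(i\tau)\ll\Lambda$, it satisfies \eqref{eq:var}, and $k:=\Delta_\mu^\tau$ satisfies \eqref{eq:decay}. Take $h=g$ and $\epsilon=1$, and write $y:=\log z$ and $\rho:=\min\{1,|t-\tau|+1/y\}$. On the disc in Lemma \ref{lem:fourier}, the bounds for $\zeta$ and $\zeta'/\zeta$ give
$$(\Xi(s)-\Xi(i\tau))/\Lambda\ll\rho\log(2+|t|).$$
The quotient of zeta values in \eqref{eq:disc} is $O(1)$ for $|t|\le z$. So Lemma \ref{lem:fourier} holds for the new kernel, with $H$ replaced by
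$$H^\tau(z):=1+\max_{t\in\mb R}\rho\,\frac{\log(2+|t|)}{1+|t|}F_z(t).$$
We still have $H^\tau(v)\asymp H^\tau(z)$ for $z\le v\le z^2$. The proof of Proposition \ref{prop:hal} used nothing else, and so
\begin{equation}\label{eq:tau}
\Delta_f^\tau(X)\ll\frac1X\int_2^{x}H^\tau(z)\frac{dz}{z\log z}.
\end{equation}

Let $2\le z\le x$. The maximum principle for $(1+s)^{-1/2}\exp(\sum_pf(p)p^{-1-s})$ in $\Re s\ge1/X$ gives
$$\frac{F_z(t)}{(1+|t|)^{1/2}}\ll\frac{F_x(\tau)}{(1+|\tau|)^{1/2}}\ll\frac Xy\cdot\frac{F_z(\tau)}{(1+|\tau|)^{1/2}}.$$
The function $|1+e^{iu}|$ has mean $4/\pi$. Splitting the primes as in Lemma \ref{lem:H}, we obtain
$$F_z(t)F_z(\tau)\le\exp\Big(\sum_{p\le z}\frac{|1+p^{i(t-\tau)}|}p\Big)\ll\rho^{-2}y^{4/\pi}\log^4(2+|t-\tau|).$$
Multiplying these two bounds shows that
$$\rho F_z(t)\ll X^{1/2}y^{2/\pi-1/2}\Big(\frac{1+|t|}{1+|\tau|}\Big)^{1/4}\log^2(2+|t-\tau|).$$
Hence $\Lambda H^\tau(z)\ll\ell^2+X^{1/2}y^{2/\pi-1/2}$. Since $2/\pi>1/2$, \eqref{eq:tau} gives $\Lambda\Delta_f^\tau(X)\ll X^{2/\pi-1}$.
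\end{proof}

\section{Optimality of Theorem \ref{thm:cos}}
In this section $k=\Delta_\mu$ and $h=g$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
Fix $t\in(0,1]$ with $\Xi(it)\ne0$. Let $\theta:=\pi(1+\alpha)/2$ and $z:=x^{c_0}$, where $c_0$ is a small absolute constant. Set $f(p)=1$ if $p\le z$ and $\cos(t\log p)\ge\cos\theta$, and $f(p)=-1$ for all other $p\le\sqrt{2x}$. By Lemma \ref{lem:aux}(c), uniformly for $2\le v\le z$,
$$A_g(v)=\frac{2\theta}\pi\log\log v+O(1),\qquad\sum_{p\le v}\frac{g(p)\cos(t\log p)}p=\frac{2\sin\theta}\pi\log\log v+O(1).$$
Put $V:=(\log z)^{(2/\pi)\sin\theta}$. The second estimate gives $\|K_z\|\ge|\hat K_z(it)|\gg V$. The first estimate and Lemma \ref{lem:H} give $H(v)\ll V$ for $v\le z$. So $\|uK_z\|\ll c_0XV$ by Proposition \ref{prop:hal}(a). The implied constants so far do not depend on $c_0$. Fixing $c_0$ small enough, we deduce that $\int_{u\le X/3}|K_z|\gg V$.

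For $u\le X/3$, the functions $\Delta_f$ and $K_z$ differ only through squares of integers exceeding $z$, and so by $O(1/z)$. Therefore
\begin{equation}\label{eq:L1low}
\int_{u\le X/3}|\Delta_f(u)|\,du\gg V\asymp X^{\frac2\pi\cos\frac{\pi\alpha}2}.
\end{equation}

Deal the primes $p>\sqrt{2x}$ alternately into two sets $\mc P_1,\mc P_2$, and set $f=1$ on $\mc P_1$. Since $w_0<2$,
$$\Delta_f(X)=S+\sum_{p\in\mc P_2}\frac{f(p)}p\Delta_f(X-\log p),$$
where neither $S$ nor any $\Delta_f(X-\log p)$ depends on the values of $f$ on $\mc P_2$. Choose these values in $\{-1,1\}$ so that no cancellation occurs on the right. By \eqref{eq:var}, $|\Delta_f|$ has variation $O(X^2)$ on $[-1,X/3]$. The prime number theorem and \eqref{eq:L1low} then give
$$|\Delta_f(X)|\ge\sum_{\substack{p\in\mc P_2\\p\ge x^{2/3}}}\frac{|\Delta_f(X-\log p)|}p\gg\frac VX .$$

It remains to estimate the main term. We have $\sum_{p\le x}f(p)/p=\alpha\ell+O(1)$, so $\M_g(w_0x)\ll X^\alpha$ by Lemma \ref{lem:aux}(a). Counting only the integers $mp$ with $m\le x^{1/3}$ and $p\in\mc P_1$, the same lemma gives
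$$\M_g(w_0x)\gg\frac1X\sum_{m\le x^{1/3}}\frac{g_z(m)}m\gg X^\alpha .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(b)]
Let $k_0(u):=w_0^{-1}e^{-u}1_{u\ge-\log w_0}$, so that $\M_g(w_0x)=k_0\ast\nu_g(X)$. The transform
$$\hat k(s)=\frac1{s\zeta(1+s)}-\frac{w_0^s}{1+s}$$
has poles in $\Re s>-1$, so $k/k_0$ is unbounded on $[0,\infty)$. As $k$ is right-continuous, there is a smooth compactly supported $\beta:\mb R\to[0,1]$ with
\begin{equation}\label{eq:beta}
\Big|\int k\beta\Big|>B\int k_0\beta>0.
\end{equation}
This remains true when $\beta$ is replaced by its periodisation with a sufficiently large period $T$. We fix such a periodic $\beta$. Implied constants may now depend on it.

Let $z:=\exp(\sqrt X)$ and $\vartheta:=(A(x)+\log\ell)/\ell$, so that $\vartheta^3\ell=o(1)$. Let $r_p\in[-T/2,T/2)$ be the residue of $\log p$ modulo $T$. Define a multiplicative function $g$, supported on the squarefree integers, by
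$$g(p):=\begin{cases}1&\text{if }p\le z\text{ and }|r_p|\le\vartheta T,\\ \beta(X-\log p)(\log p)/(2X)&\text{if }\sqrt{2x}<p\le2x,\\0&\text{otherwise.}\end{cases}$$
Since $0\le g(p)\le1$, the function $f:=\mu\ast g$ takes values in $[-1,1]$. By Lemma \ref{lem:aux}(c), $A_g(z)=\vartheta\ell+O(1)$, and so $N:=\|\nu_{g_z}\|\asymp\ell e^{A(x)}$.

Let $U$ be a random variable with law $\nu_{g_z}/N$. Thus $U=\sum_{p\le z}\xi_p\log p$, where the $\xi_p\in\{0,1\}$ are independent with means $g(p)/(p+1)$. The sum $\sum_{p\le z}\xi_pr_p$ has mean $O(\vartheta)$, by Lemma \ref{lem:aux}(c), and variance $O(\vartheta^3\ell)$. Hence $U\to0$ modulo $T$ in probability. Also $\mb Ee^{U/\log z}\ll1$, so $\mb P(U>X/3)\ll e^{-\sqrt X/3}$.

Let $\kappa\in\{k,k_0\}$. Only integers with at most one prime factor exceeding $z$ contribute to $\kappa\ast\nu_g(X)$. Those with none contribute $N\,\mb E\kappa(X-U)=o(N/X)$. By the prime number theorem and \eqref{eq:decay},
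\begin{align*}
\kappa\ast\nu_g(X)&=\frac N{2X}\Big(\mb E\sum_{\sqrt{2x}<p\le2x}\frac{\log p}p\beta(X-\log p)\kappa(X-U-\log p)+o(1)\Big)\\
&=\frac N{2X}\Big(\mb E\int\kappa(v)\beta(v+U)\,dv+o(1)\Big)=\frac N{2X}\Big(\int\kappa\beta+o(1)\Big).
\end{align*}
Both claims now follow from \eqref{eq:beta} and $N\asymp\ell e^{A(x)}$.
\end{proof}

\end{document}
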